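\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
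\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perft}{2Perf}
\DeclareMathOperator{\Coht}{2Coh}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}

\title{Monomial maps and functoriality of 3d mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garg--Li--Okitani showed, on objects and in characteristic zero, that 3d mirror symmetry exchanges the categorical root stack construction with a pushforward of perverse schobers along $z\mapsto z^n$. We prove that this is an equivalence of $2$-functors, valid over $\Z$ and over every field, and we extend it to all monomial maps $\C^l\to\C^r$. The new ingredient is a pushforward along the blowup chart $(z_1,z_2)\mapsto(z_1,z_1z_2)$, which we match with its mirror using Orlov's blowup formula and localization. As consequences, pushforwards of schobers compose, and multiplicative convolution is mirror to the tensor product. Pushing forward the constant schober along $z_1\cdots z_l$ recovers the pair of pants found by Nadler.
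\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper studies how the 3d mirror symmetry equivalence of Gammage--Hilburn--Mazel-Gee \cite{GHM} behaves under maps of toric stacks. Write $\Theta=\A^1/\Gm$. The main result, Theorem~\ref{thm:main}, identifies the B-side pullback along any monomial map $\Theta^r\to\Theta^l$ with an A-side pushforward along the transposed map $\C^l\to\C^r$. It strengthens the main theorem of Garg--Li--Okitani \cite{GLO} in three ways: the identification is one of $2$-functors, it holds in every characteristic, and it holds in all dimensions, including for maps that are not proper.

We recall the earlier work in \S\ref{ss:introold} and state our result in \S\ref{ss:intronew}. The two sides are defined in \S\ref{s:B} and \S\ref{s:A} and compared in \S\ref{s:mirror}. In \S\ref{s:geom} we give consequences and explain the geometry behind the A-side formulas. The appendices contain the technical results on semiorthogonal decompositions (SODs) and convolution categories.

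\subsection{3d mirror symmetry and root stacks}\label{ss:introold}
Following \cite{KS}, a perverse schober on $(\C,0)$ is a spherical adjunction $F\colon\Phi\rightleftarrows\Psi:G$. A schober on $\C^l$ with the coordinate stratification is an $l$-cube of such adjunctions. These form a $2$-category $\Sph_l$, and \cite{GHM} gives an equivalence
\[\MS\colon\Coht(\Theta^l)\xrightarrow{\ \sim\ }\Sph_l\]
with a $2$-category of coherent sheaves of categories.

A map of stacks $e$ induces two pullbacks $e^*$ and $e^!$ on $\Coht$ \cite[\S6.2]{GLO}. For the $n$th power map $e_n\colon\Theta\to\Theta$ they generalize the root stack construction. By \cite[Theorem 6.5.1]{GLO}, in characteristic zero both send the mirror of $F$ to the mirror of an explicit spherical functor $S_{n-1}(F)\to\Psi^{\oplus n}$, where $S_\bullet(F)$ is the relative S-construction of \cite{DKSS}. This is a statement about objects. The authors expect a $2$-categorical version and a version in any characteristic \cite[Remark 6.5.2, \S1.4]{GLO}. Related work on $2$-categories of schobers includes \cite{AG,GH,Ok}. We are not aware of an earlier proof of either expectation, or of such a comparison for maps in several variables.

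\subsection{Monomial maps}\label{ss:intronew}
An $r\times l$ matrix $(a_{ji})$ of nonnegative integers defines a \emph{monomial map} $f$ and its \emph{mirror} $e_f$:
\[f\colon\C^l\to\C^r,\quad f(z)_j=\prod_i z_i^{a_{ji}},\qquad\qquad e_f\colon\Theta^r\to\Theta^l,\quad e_f^*t_i=\prod_j s_j^{a_{ji}}.\]
Here $t_i$ and $s_j$ are the coordinates on $\Theta^l$ and $\Theta^r$. Every monomial map is built, using products, permutations and composition, from the \emph{elementary maps}
\[p_n(z)=z^n\ \ (n\ge1),\qquad b(z_1,z_2)=(z_1,z_1z_2),\qquad q\colon\C\to\pt,\qquad u\colon\pt=\{1\}\to\C.\]
For each of these we define a pushforward of schobers using only the adjunctions that make up the schober. For $p_n$ it is the formula of \cite{GLO}. Composing gives a pushforward $f_!$, built from limits, and there is a dual pushforward $f_*$, built from colimits.

\begin{thm}[Theorem~\ref{thm:main}]
Let the coefficient ring $k$ be regular Noetherian of finite Krull dimension, for example $\Z$ or any field. For every monomial map $f\colon\C^l\to\C^r$ there are equivalences of $2$-functors
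\[\MS\circ\, e_f^!\simeq f_!\circ\MS,\qquad \MS\circ\, e_f^*\simeq f_*\circ\MS.\]
In particular, $f_!$ and $f_*$ are independent of the factorization of $f$, up to equivalence. For $f=p_n$ we have $f_!\simeq f_*$, so that $e_n^!\simeq e_n^*$ as $2$-functors.
\end{thm}

The theorem applies, for instance, to every monomial superpotential $z_1^{a_1}\cdots z_l^{a_l}\colon\C^l\to\C$. For $z_1\cdots z_l$ and constant coefficients, our A-side formulas reproduce the answer of Nadler \cite{Nad} for this Landau--Ginzburg model (Proposition~\ref{prop:nadler}). That example also shows that $f_!$ and $f_*$ differ in general.

For $p_n$ we use a mutated form of the SOD of a root stack \cite{IU,BLS,GLO}. For $b$ we observe that $e_b$ is an open substack of the blowup of $\Theta^2$, and we combine Orlov's SOD \cite{Orl} with a localization sequence. In both cases an SOD is transported through a $2$-functor, an idea that underlies the lax additivity of \cite{CDW} and the appendices of \cite{GLO}. Finally, although B-side pullbacks need not compose in general \cite[Remark 6.2.1]{GLO}, we prove that they do for monomial maps.

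We note the scope of the result. There is not yet an intrinsic direct image for schobers in higher dimensions, so, as in \cite{GLO}, our A-side is given by formulas. If $f$ is not dominant, a direct image along $f$ is usually not constructible for the coordinate stratification, and $f_!,f_*$ should be read as its averages over the torus. We do not discuss higher coherences among the equivalences for different $f$. We also make no comparison with the forthcoming construction of a pushforward from the $n$-spider that is mentioned in \cite[Remark 6.5.2]{GLO}.

\subsection{Conventions}
We fix $k$ as in the theorem. Let $\st$ be the $2$-category of small idempotent-complete stable $k$-linear $\infty$-categories. All $2$-categories are $(\infty,2)$-categories. Module $2$-categories, $2$-categories of diagrams in $\st$, and the $2$-functors between them are enriched over $\st$. ``Generate'' means generate as a thick subcategory. Fiber products and functors are derived, degrees are cohomological, and $\Coh$ denotes bounded coherent complexes.

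Sheaves on $\Theta^l$ are $\Z^l$-graded $k[t_1,\dots,t_l]$-modules, where the weight of $t_i$ is the $i$th basis vector. We write $N_w$ for the weight $w$ part of $N$, and $\tw{w}$ for the twist raising weights by $w$. An adjoint of a functor that is linear over a rigid monoidal category, such as $\Perf(\Theta^l)$, is again linear \cite[Ch.~1, \S9.3]{GR}.

\section{B-side: coherent sheaves of categories}\label{s:B}
\subsection{Kernels}
For $S\subset\{1,\dots,l\}$, let $\Theta_S\subset\Theta^l$ be the locus $\{t_j=0: j\in S\}$, and let $X^l=\bigsqcup_S\Theta_S$. We write $i$ for any inclusion $\Theta_{S\sqcup\{j\}}\to\Theta_S$. Let $\Perft(\Theta^l)$ be the $2$-category of $\Perf(\Theta^l)$-modules in $\st$. By a \emph{smooth $\Theta^l$-stack} we mean a quotient $U$ of a smooth quasi-projective $k$-scheme by a linearized action of a split torus, together with any map $U\to\Theta^l$.

\begin{lem}\label{lem:kernel}
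For such $U$ we have $\Hom_{\Perft(\Theta^l)}(\Perf\Theta_S,\Perf U)\simeq\Coh(U\times_{\Theta^l}\Theta_S)$. Precomposition with $i_*$ corresponds to pullback of kernels, and precomposition with $i^*$ to pushforward.
\end{lem}
\begin{proof}
The category $\QC(\Theta_S)$ consists of $\OO_{\Theta_S}$-modules in $\QC(\Theta^l)$. So continuous linear functors $K\colon\QC(\Theta_S)\to\QC(U)$ are the same as $\OO_{\Theta_S}$-modules in $\QC(U)$, that is, objects of $\QC(U\times_{\Theta^l}\Theta_S)$. The underlying sheaf on $U$ is $K(\OO)$. Twists of $\OO$ generate $\Perf\Theta_S$, so $K$ preserves perfect complexes exactly when $K(\OO)$ is perfect. As $U$ is regular, this says that the kernel is coherent. The last sentence is extension and restriction of scalars.
\end{proof}

This is an elementary case of \cite{BZNP}, and it needs no assumption on the characteristic. In particular
\[\cA_l:=\End_{\Perft(\Theta^l)}(\Perf X^l)\simeq\Coh(X^l\times_{\Theta^l}X^l),\]
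with composition given by convolution. The $2$-category $\Coht(\Theta^l)$ consists of $\cA_l$-modules in $\st$. Exchanging the two factors of the fiber product reverses convolution and exchanges $i^*$ with $i_*$. We use this to identify left and right modules.

\subsection{The mirror equivalence}
Let $\Adj$ be the walking adjunction. An object $\cC$ of $\Fun(\Adj^l,\st)$ consists of categories $\cC_S$ and coherently commuting adjunctions $F_j\colon\cC_S\rightleftarrows\cC_{S\sqcup\{j\}}:G_j$. It lies in the full sub-$2$-category $\Sph_l$ if all the functors $\fib(\id\to G_jF_j)$ and
\[T_j:=\cofib(F_jG_j\to\id)\]
are invertible. For $l=1$ we write $\Phi=\cC_\emptyset$ and $\Psi=\cC_1$.

Forgetting the $G_j$ identifies $\Sph_l$ with a locally full sub-$2$-category of $\Fun([1]^l,\st)$ \cite{RV,Hau}. Therefore:
\begin{itemize}
\item[$(\dagger)$] if a $2$-functor to $\Fun([1]^l,\st)$ is equivalent to one that factors through $\Sph_l$, then it also factors through $\Sph_l$, and so does the equivalence.
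\end{itemize}

A left $\cA_l$-module $\cC$ is a functor on the full sub-$2$-category of $\Perft(\Theta^l)$ with objects $\Perf\Theta_S$. Applying it to the cube of adjunctions $i^*\dashv i_*$ gives a schober $\MS(\cC)$. A right module is a contravariant functor. In that case $F_j$ is induced by $i_*$ and $G_j$ by $i^*$.

\begin{thm}[{\cite[Theorems B and G]{GHM}; see \cite[Remark 0.11]{GH} on coefficients}]\label{thm:GHM}
The $2$-functor $\MS\colon\Coht(\Theta^l)\to\Sph_l$ is an equivalence.
\end{thm}

We usually suppress $\MS$ from the notation. On $\Perf(\pt/\Gm)$, the counit $i^*i_*\to\id$ is the map of kernels $k[\epsilon]\to k$, where $\epsilon$ has weight $1$ and degree $-1$. Its cofiber is $k\tw1[2]$. Hence
\begin{equation}\label{eq:twist}
T_j\text{ is induced by the twist }\tw{1}[2]\text{ in the $j$th variable.}
\end{equation}

\subsection{Pullback functors}
For a monomial map $e\colon\Theta^r\to\Theta^l$, consider the $(\cA_r,\cA_l)$-bimodule
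\[\cM_e:=\Hom_{\Perft(\Theta^l)}(\Perf X^l,\Perf X^r)\simeq\Coh(X^r\times_{\Theta^l}X^l).\]

\begin{defn}[{\cite[\S6.2]{GLO}}]
We set $e^*=\cM_e\otimes_{\cA_l}-$ on left modules, and $e^!=\Hom_{\cA_l}(\cM_e,-)$ on right modules.
\end{defn}

In \cite{GLO}, $e^!$ is written on left modules using the transposed bimodule, which is the same thing. The following is proved in Appendix~\ref{app:conv}.

\begin{prop}\label{prop:compose}
Let $e$ and $e'$ be monomial maps.
\begin{enumerate}
\item The exterior product $\cM_e\otimes\cM_{e'}\to\cM_{e\times e'}$ is an equivalence. In particular $\cA_l\simeq\cA_1^{\otimes l}$.
\item Given $\Theta^{d}\xrightarrow{e'}\Theta^r\xrightarrow{e}\Theta^l$, composition $\cM_{e'}\otimes_{\cA_r}\cM_e\to\cM_{ee'}$ is an equivalence of bimodules. Hence $(ee')^*\simeq e'^*e^*$ and $(ee')^!\simeq e'^!e^!$.
\end{enumerate}
\end{prop}

To compute pullbacks, we evaluate modules on more general stacks. For $V\in\Perft(\Theta^l)$, let $h(V)$ be the right $\cA_l$-module $\Hom(\Perf X^l,V)$. For a right, respectively left, module $\cC$ set
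\[\cC(V)=\Hom_{\cA_l}(h(V),\cC),\qquad\text{respectively}\qquad\cC[V]=h(V)\otimes_{\cA_l}\cC.\]
These are $2$-functors of $\cC$ and $V$, exact on Hom categories, and the first is contravariant in $V$. When $V=\Perf U$ we write $U$ in place of $V$. Thus $h(U)_S=\Coh(U\times_{\Theta^l}\Theta_S)$, and both $\cC(\Theta_S)$ and $\cC[\Theta_S]$ are $\cC_S$.

Regard the strata closures $Y_S$ of $Y=\Theta^r$ as stacks over $\Theta^l$ via $e$. Then
\begin{equation}\label{eq:components}
(e^!\cC)_S=\cC(Y_S),\qquad (e^*\cC)_S=\cC[Y_S].
\end{equation}
The left adjoints in these two schobers are induced by pushforward and by pullback along $Y_{S\sqcup\{j\}}\to Y_S$, respectively.

\section{A-side: pushforward of schobers}\label{s:A}
\subsection{Elementary maps}\label{ss:elementary}
For $p_n$, $b$ and $q$ we give the categories and left adjoints of the pushforward. The formulas use only functor categories, limits, and natural constructions with the adjunctions. They therefore define $2$-functors to $\Fun([1]^r,\st)$. That they take values in $\Sph_r$ will be part of Theorem~\ref{thm:main}; for $p_n$ this is known on objects from \cite[Lemma 3.8]{Chr}.

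For $F\colon\Phi\to\Psi$, let $S_N(F)$ be the category of objects $\varphi\in\Phi$ equipped with a diagram $F\varphi\to\psi_1\to\dots\to\psi_N$ in $\Psi$.

\begin{defn}[{\cite[Definition 6.4.1]{GLO}}]
The pushforward $p_{n,!}\cC$ is the functor $S_{n-1}(F)\to\Psi^{\oplus n}$ with components $\fib(\psi_j\to\psi_{j+1})$ for $0\le j\le n-1$, where $\psi_0=F\varphi$ and $\psi_n=0$.
\end{defn}

Now let $\cC\in\Sph_2$. For $x\in\cC_\emptyset$ and $y\in\cC_{12}$, a map $\alpha\colon F_1F_2x\to y$ has two adjoint forms,
\[\alpha_1\colon F_1x\to G_2y\ \text{ in }\cC_1,\qquad \alpha_2\colon F_2x\to G_1y\ \text{ in }\cC_2.\]
So $\alpha$ factors through the counit $F_2G_2y\to y$ via $F_2\alpha_1$, and through $F_1G_1y\to y$ via $F_1\alpha_2$. This gives maps $\cofib(\alpha)\to T_jy$ for $j=1,2$. If $\alpha_2$ is invertible, so is the map to $T_1y$, and we obtain
\[\gamma_\alpha\colon T_1y\xleftarrow{\ \sim\ }\cofib(\alpha)\longrightarrow T_2y.\]
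The cofiber sequence of the second factorization of $\alpha$, the one via $F_2\alpha_1$, gives a natural equivalence
\begin{equation}\label{eq:octa}
\fib(\gamma_\alpha)[-1]\simeq F_2\fib(\alpha_1).
\end{equation}

\begin{defn}\label{def:b}
The pushforward $\cC'=b_!\cC$ is the square
\[\begin{tikzcd}[column sep=huge, row sep=large]
\cC'_\emptyset=\{(x,y,\alpha):\alpha_2\text{ invertible}\}\arrow[r,"\fib(\alpha_1)"]\arrow[d,"{(y,\gamma_\alpha)}"'] & \cC'_1=\cC_1\arrow[d,"F_2"]\\
\cC'_2=\{(y\in\cC_{12},\ \gamma\colon T_1y\to T_2y)\}\arrow[r,"{\fib(\gamma)[-1]}"] & \cC'_{12}=\cC_{12},
\end{tikzcd}\]
which commutes by \eqref{eq:octa}. The horizontal arrows are $F'_1$ and the vertical arrows are $F'_2$.
\end{defn}

Note that $\cC'_\emptyset$ is simply the fiber product $\cC_\emptyset\times_{\cC_2}\cC_{12}$ along $F_2$ and $G_1$.

\begin{defn}
For $\cC\in\Sph_1$ we set $q_!\cC=\ker(F)$. We let $u_!\colon\st\to\Sph_1$ be the right adjoint of $\cC\mapsto\Phi$.
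\end{defn}

\subsection{General monomial maps}
We have $\Sph_{l+d}\subset\Fun(\Adj^d,\Sph_l)$. So once $g_!$ is known to be a $2$-functor between $2$-categories of schobers, postcomposition with it defines $(g\times\id_{\C^d})_!$. This step uses $2$-functoriality in an essential way. Permutations of coordinates act by relabeling.

Multiplication $m(z_1,z_2)=z_1z_2$ equals $(q\times\id)\circ b$, and the diagonal $\C\to\C^2$ equals $b\circ(\id\times u)$. Any monomial map can be obtained by copying and discarding variables, taking powers, multiplying, and inserting coordinates equal to $1$. It is therefore a composite of permutations and maps $g\times\id$ with $g$ elementary.

For $\cC\in\Sph_l$ and $\cD\in\st$, the categories $\Fun(\cC_S,\cD)$ form a schober $\Fun(\cC,\cD)$, with left adjoints $-\circ G_j$ and right adjoints $-\circ F_j$.

\begin{defn}\label{def:general}
Given such a factorization of $f$, let $f_!$ be the composite of the pushforwards along the factors. Let $f_*\cC$ be the schober with equivalences
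\[\Fun(f_*\cC,\cD)\simeq f_!\Fun(\cC,\cD),\]
natural in $\cD$. It is unique by the Yoneda lemma, and its existence is part of Theorem~\ref{thm:main}.
\end{defn}

For instance, $(b_*\cC)_\emptyset$ is the pushout $\cC_\emptyset\sqcup_{\cC_2}\cC_{12}$ along $G_2$ and $F_1$. Taking horizontal kernels in Definition~\ref{def:b} shows that $m_!\cC$ is the functor
\begin{equation}\label{eq:m}
\{(x,y,\alpha):\alpha_1,\alpha_2\text{ invertible}\}\longrightarrow\{(y,\ \gamma\colon T_1y\xrightarrow{\sim}T_2y)\},\qquad(x,y,\alpha)\mapsto(y,\gamma_\alpha).
\end{equation}

\section{Mirror symmetry}\label{s:mirror}
\subsection{The main theorem}
\begin{thm}\label{thm:main}
Let $f\colon\C^l\to\C^r$ be a monomial map with any factorization into elementary maps. Then $f_!$ and $f_*$ are well-defined $2$-functors $\Sph_l\to\Sph_r$, and there are equivalences of $2$-functors
\[\MS\circ\,e_f^!\simeq f_!\circ\MS,\qquad\MS\circ\,e_f^*\simeq f_*\circ\MS.\]
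Moreover $p_{n,*}\simeq p_{n,!}$.
\end{thm}

The proof consists of one calculation for each elementary map. The tool for the first two is Lemma~\ref{lem:chain}, which recognizes categories of the form $S_N(F)$.

\subsection{Root stacks}
\begin{prop}\label{prop:root}
Both $\MS\circ\,e_n^!$ and $\MS\circ\,e_n^*$ are equivalent to $p_{n,!}\circ\MS$.
\end{prop}
\begin{proof}
Let $Y=\Theta$ be the source of $e_n$, with coordinate $s$ and closed substack $Y_1=\{s=0\}$. The fiber product $Y\times_\Theta\pt/\Gm$ is $\Spec(k[s]/s^n)/\Gm$. On it, consider the surjections
\begin{equation}\label{eq:chain}
\OO/s^n\to\OO/s^{n-1}\to\dots\to\OO/s\to0.
\end{equation}
The fiber of $\OO/s^{n-j}\to\OO/s^{n-j-1}$ is $k\tw{n-1-j}$. Splitting weights according to their residues modulo $n$ gives a $\Perf\Theta$-linear decomposition $\Perf Y_1\simeq\Perf(\pt/\Gm)^{\oplus n}$. The $n$ fibers in \eqref{eq:chain} are the kernels of the $n$ components of the pushforward $\Perf Y_1\to\Perf Y$. Read in the other direction, they are the kernels of the components of the pullback $\Perf Y\to\Perf Y_1$.

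\emph{The $!$-pullback.} Let $v_0=e_n^*\colon\Perf\Theta\to\Perf Y$. For $1\le j\le n-1$, let $v_j\colon\Perf(\pt/\Gm)\to\Perf Y$ have kernel $\OO/s^{n-j}$. Then \eqref{eq:chain} is a diagram $v_0i_*\to v_1\to\dots\to v_{n-1}$. The right adjoints preserve perfect complexes, and are given by
\[v_0^R(N)_a=N_{an},\qquad v_j^R(N)_a=\fib\big(s^{n-j}\colon N_{an}\to N_{an+n-j}\big).\]
They are jointly conservative. For $0\le j,j'\le n-1$ these formulas give
\[v_j^R(\OO)=\begin{cases}\OO&j=0,\\0&j>0,\end{cases}\qquad\qquad v_j^R(\OO/s^{n-j'})=\begin{cases}k&j'\ge j,\\0&j'<j,\end{cases}\]
with $k$ in weight $0$. The maps in \eqref{eq:chain} induce the identity between these copies of $k$.

By linearity, conditions (a) and (b) of Definition~\ref{def:chain} can be checked on $\OO$, so they hold. By Lemma~\ref{lem:cons}, the $v_j$ form a chain presentation of $\Perf Y$ over $i_*$ in $\Perft(\Theta)^{\mathrm{op}}$. Apply the $2$-functor $\cC(-)$. Lemma~\ref{lem:chain} gives an equivalence $\cC(Y)\simeq S_{n-1}(F)$. By exactness and the first paragraph, it carries $\cC(Y)\to\cC(Y_1)\simeq\Psi^{\oplus n}$ to the functor with components $\fib(\psi_j\to\psi_{j+1})$.

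These identifications come from applying $\cC(-)$ to a fixed diagram in $\Perft(\Theta)$, so they are $2$-natural in $\cC$. We conclude by \eqref{eq:components} and $(\dagger)$.

\emph{The $*$-pullback.} Now read \eqref{eq:chain} as a diagram $i^*w_0\to w_1\to\dots\to w_{n-1}$ of functors out of $\Perf Y$. Explicitly,
\[w_0(N)_a=N_{an},\qquad w_j(N)_a=\cofib\big(s^{n-j}\colon N_{an-n+j}\to N_{an}\big),\]
and the arrows are induced by multiplication by $s$ on the sources. These functors are jointly conservative. Their left adjoints send the structure sheaves to the perfect complexes
\[L_0=\OO,\qquad L_j=(\OO/s^{n-j})\tw{j-n}[-1].\]
For $j\geq1$, the complex $L_j$ occupies the weights $j-n,\dots,-1$. So $w_{j'}(L_j)$ is $0$ for $j'<j$, and is $k$ in weight $0$ for $j'\ge j$. Also $w_0(L_0)=\OO$, and $w_{j'}(L_0)=k$ for $j'\ge1$. Again the arrows between the copies of $k$ are invertible.

Thus the $w_j$ form a chain presentation of $\Perf Y$ over $i^*$ in $\Perft(\Theta)$. Applying $\cC[-]$ and arguing as before identifies $\cC[Y]\to\cC[Y_1]$ with $p_{n,!}\cC$, $2$-naturally in $\cC$.
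\end{proof}

\subsection{The blowup chart}
In this subsection $Y=\Theta^2$ is the source of $e_b$, so that $t_1=s_1s_2$ and $t_2=s_2$. We measure weights on $Y$: those of $s_1,s_2,t_1,t_2$ are $(1,0),(0,1),(1,1),(0,1)$. The map $e_b$ is an isomorphism on tori.

For each $S$ we construct a \emph{universal element} $\xi_S\in(b_!h(Y_S))_S$. By this we mean that evaluation on $\xi_S$ gives an equivalence $\cC(Y_S)\simeq(b_!\cC)_S$ for every right module $\cC$. Such an equivalence is automatically $2$-natural.

The map $e_b$ restricts to isomorphisms $Y_1\simeq\Theta_1$ and $Y_{12}\simeq\Theta_{12}$. So any twist of the structure sheaf is universal in these two cases, and we choose
\[\xi_1=(\OO/s_1)\tw{0,1},\qquad\xi_{12}=k\tw{0,1}.\]

\begin{prop}\label{prop:key1}
Let $x_0=\OO\in\Coh(Y)$. Let $y_0=k[s_1]$ be the structure sheaf of the classical truncation of $Y\times_{\Theta^2}\Theta_{12}$, and let $\alpha_0\colon F_1F_2x_0\to y_0$ be the truncation map. Then $\xi_\emptyset=(x_0,y_0,\alpha_0)$ is a universal element.
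\end{prop}
\begin{proof}
Let $\pi\colon B\to\Theta^2$ be the blowup of $\Theta_{12}$, with exceptional divisor $E$. Let $D$ be the strict transform of $\Theta_2=\{t_2=0\}$. Then $Y=B\setminus D$, and $\pi$ restricts to an isomorphism $D\simeq\Theta_2$.

Let $v_0=\pi^*$, and let $v_1\colon\Perf\Theta_{12}\to\Perf B$ have kernel $\OO_E$. Since $E$ is the classical truncation of $B\times_{\Theta^2}\Theta_{12}$, we have a truncation map $v_0i_{12,*}\to v_1$, where $i_{12}\colon\Theta_{12}\to\Theta^2$ is the inclusion. As $\pi$ is proper, $v_0$ and $v_1$ have right adjoints on perfect complexes.

We have $\pi_*\OO_B=\OO$ and $\pi_*\OO_E=k$. We also have $\pi_*\OO_E(E)=0$, because $\OO_E(E)$ has degree $-1$ on $\mathbb{P}^1$. It follows that $v_0$ and $v_1$ are fully faithful, that $v_1^Rv_0=0$, and that $v_0^R$ inverts the truncation map. By the Koszul sequence on $\mathbb{P}^1$, twists of $\OO_B$ and $\OO_B(-E)$ generate $\Perf B$. Hence so do twists of $\OO_B$ and $\OO_E$, and $v_0^R,v_1^R$ are jointly conservative. (This is Orlov's SOD \cite{Orl}.) Lemmas~\ref{lem:cons} and~\ref{lem:chain} now give
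\[\cC(B)\simeq S_1(F_1F_2)=\{(x,y,\alpha\colon F_1F_2x\to y)\},\]
by evaluation on $\OO_B$, $\OO_E$ and the truncation map.

For this triple, $\alpha_2$ is the restriction map $\OO_{D+E}\to\OO_E$ on $B\times_{\Theta^2}\Theta_2=D+E$. Its fiber is $\OO_D(-E)$. This is the kernel of an equivalence $\Perf\Theta_2\simeq\Perf D$ followed by pushforward to $B$. So the functor $\cC(B)\to\cC(D)\simeq\cC_2$ is $(x,y,\alpha)\mapsto\fib(\alpha_2)$. By Lemma~\ref{lem:loc}, its kernel is $\cC(Y)$. This kernel is $(b_!\cC)_\emptyset$ by definition, and the triple restricts on $Y$ to $\xi_\emptyset$.
\end{proof}

By \eqref{eq:twist}, on the modules $h(Y_S)$ we have $T_1\simeq\tw{1,1}[2]$ and $T_2\simeq\tw{0,1}[2]$.

\begin{prop}\label{prop:key2}
Let $y_0=k[s_1]\in h(Y_2)_{12}$. For any $c\in k^\times$, the pair $\xi_2=(y_0,\ cs_1\colon T_1y_0\to T_2y_0)$ is a universal element.
\end{prop}
\begin{proof}
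The stack $Y_2=\Spec(k[s_1])/\Gm^2$ maps to $\Theta_{12}$. Put $\mathcal G=\Perf\Theta_{12}$. We claim that the natural map
\[h(\Theta_{12})\otimes_{\mathcal G}\Perf Y_2\to h(Y_2)\]
is an equivalence. Let $\Lambda_S$ be the exterior algebra on generators $\epsilon_j$, $j\in S$. Then $h(\Theta_{12})_S$ and $h(Y_2)_S$ consist of the coherent graded modules over $\Lambda_S$ and $\Lambda_S[s_1]$, respectively.

The source is generated by objects $N\otimes\OO$, which map to $N[s_1]$. These generate the target by Lemma~\ref{lem:gen}. On mapping complexes, the functor is
\[\bigoplus_{j\ge0}\Hom_{\Lambda_S}(N,N'\tw{j,0})\to\Hom_{\Lambda_S}\Big(N,\bigoplus_{j\ge0}N'\tw{j,0}\Big).\]
This is invertible by fact $(\ddagger)$ of Appendix~\ref{app:conv}, which proves the claim.

Consequently $\cC(Y_2)\simeq\Hom_{\mathcal G}(\Perf Y_2,\cC_{12})$. This is the category of $k[s_1]$-modules whose underlying object lies in $\cC_{12}$. Now $k[s_1]$ is the free associative algebra on $k\tw{1,0}$, with generator $cs_1$. So a module is an object $y$ with a map $y\tw{1,0}\to y$. After applying $\tw{0,1}[2]$, this is a map $T_1y\to T_2y$.
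\end{proof}

\begin{prop}\label{prop:key3}
We have $\MS\circ\,e_b^!\simeq b_!\circ\MS$.
\end{prop}
\begin{proof}
By the Yoneda lemma and the universal elements, $\cC\mapsto b_!\cC$ is corepresented by a commutative square with vertices $h(Y_S)$. By \eqref{eq:components} and $(\dagger)$, it suffices to identify this square with the square of pushforwards. To match the edge between $S$ and $S\sqcup\{j\}$, we must check that $F'_j(\xi_S)$ is the pushforward of $\xi_{S\sqcup\{j\}}$. In each case the complexes being compared lie in a single degree, so they are determined by their cohomology modules.
\begin{enumerate}
\item For $\xi_\emptyset$, the map $\alpha_1$ is the surjection $\OO/s_1s_2\to\OO/s_2$. So $F'_1\xi_\emptyset=(\OO/s_1)\tw{0,1}$, which is the pushforward of $\xi_1$.
\item The object $F'_2\xi_1$ is the cofiber of $s_2$ on $k[s_2]\tw{0,1}$. This is $k\tw{0,1}$, the pushforward of $\xi_{12}$.
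\item We have $F'_2\xi_\emptyset=(y_0,\gamma_{\alpha_0})$, where
\[\gamma_{\alpha_0}\colon k[s_1]\tw{1,1}[2]\to k[s_1]\tw{0,1}[2].\]
Any such map equals $cs_1$ for some $c\in k$. By \eqref{eq:octa} and the computations in (1) and (2), its fiber is a shift of $k\tw{0,1}$, and so vanishes in weight $(1,1)$. Hence $c$ is a unit. We use this $c$ in Proposition~\ref{prop:key2}. Then $F_2'\xi_\emptyset$ is the pushforward of $\xi_2$.
\item We have $F'_1\xi_2=\cofib(cs_1)[-2]=k\tw{0,1}$, the pushforward of $\xi_{12}$.
\end{enumerate}
It remains to compare the homotopies that make the two squares commute. In both squares, the composite $h(Y_{12})\to h(Y)$ is classified by $k\tw{0,1}\in h(Y)_{12}$. The automorphism space of this object is the discrete group $k^\times$. So the two homotopies differ by a unit. Rescaling the identification in (2) by this unit or its inverse makes them agree.
\end{proof}

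\subsection{The projection and the unit}
The first statement below appears for large categories in \cite[\S6.9]{GLO}. The second is a dual form of \cite[Theorem A]{GHM}.

\begin{prop}\label{prop:qu}
We have $e_q^!\simeq q_!\circ\MS$ and $\MS\circ\,e_u^!\simeq u_!$.
\end{prop}
\begin{proof}
The map $e_q$ is the inclusion of the complement of $\pt/\Gm$ in $\Theta$. So $e_q^!\cC=\ker(F)$ by Lemma~\ref{lem:loc}.

The map $e_u$ is $\Theta\to\pt$, and $\cM_{e_u}=\Perf X^1$ is the left module represented by $\Perf\Theta$. So $\cC\otimes_{\cA_1}\cM_{e_u}=\Phi$ for any right module $\cC$. Hence $e_u^!=\Fun(\cM_{e_u},-)$ is right adjoint to $\cC\mapsto\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be elementary. Propositions~\ref{prop:root}, \ref{prop:key3} and~\ref{prop:qu} give $\MS\circ\,e_g^!\simeq g_!\circ\MS$. By Theorem~\ref{thm:GHM}, it follows that $g_!$ is a $2$-functor with values in schobers.

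Next consider $g\times\id_{\C^d}$. By Proposition~\ref{prop:compose}(1), we have $\cM_{e_g\times\id}\simeq\cM_{e_g}\otimes\cA_d$. So $(e_g\times\id)^!$ is $e_g^!$, with the residual $\cA_d$-action carried along by functoriality. On the associated $\Adj^d$-diagrams it is therefore postcomposition with $e_g^!$. Since our equivalence for $g$ is one of $2$-functors, it gives the $!$-statement for $g\times\id$. The statement for permutations is clear. Finally $e_{f'f}=e_fe_{f'}$, so Proposition~\ref{prop:compose}(2) gives the $!$-statement for any composite.

Now let $\cC$ be a left module. Then $\Fun(\cC,\cD)$ is a right module, and its schober is $\Fun(\MS\cC,\cD)$. By the tensor-hom adjunction and the $!$-statement,
\[\Fun(\MS(e_f^*\cC),\cD)\simeq\MS\big(e_f^!\Fun(\cC,\cD)\big)\simeq f_!\Fun(\MS\cC,\cD),\]
naturally in $\cC$ and $\cD$. So $f_*$ exists, and $\MS\circ\,e_f^*\simeq f_*\circ\MS$. Comparing this with the $*$-statement of Proposition~\ref{prop:root} gives $p_{n,*}\simeq p_{n,!}$.
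\end{proof}

\section{Geometry of the pushforward}\label{s:geom}
\subsection{Composition and convolution}
For schobers $\cC$ and $\cC'$, let $\cC\boxtimes\cC'$ be the schober with categories $\cC_S\otimes\cC'_{S'}$. For $\cC,\cC'\in\Sph_1$, define the \emph{multiplicative convolution} $\cC\star\cC'=m_*(\cC\boxtimes\cC')$.

\begin{cor}\label{cor:conv}
For monomial maps $f$ and $f'$ we have natural equivalences
\[(f'f)_!\simeq f'_!f_!,\qquad(f'f)_*\simeq f'_*f_*,\qquad(f\times f')_*(\cC\boxtimes\cC')\simeq f_*\cC\boxtimes f'_*\cC',\]
whenever these are defined. Convolution is mirror to the tensor product on $\Coht(\Theta)$, that is, to the $*$-pullback of the exterior product along the diagonal. Up to natural equivalence, convolution is associative and commutative, has unit $u_*\Perf k$, and satisfies $p_{n,*}(\cC\star\cC')\simeq p_{n,*}\cC\star p_{n,*}\cC'$.
\end{cor}
\begin{proof}
The displayed equivalences follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:compose}. The mirror of $m$ is the diagonal. The remaining claims follow from the corresponding identities among $m$, $u$ and $p_n$.
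\end{proof}

Note that $p_n$ is also a composite of diagonals and multiplications. So the theorem shows that the relative S-construction can be recovered from $b_!$, $q_!$ and $u_!$ alone, which is not visible from the formulas.

\subsection{Comparison with perverse sheaves}
This subsection motivates Definition~\ref{def:b} and is not used in any proof. A perverse sheaf $\cP$ on $\C^2$, constructible for the coordinate stratification, is described by four vector spaces $\cP_S$ \cite{GGM}. The space $\cP_\emptyset$ consists of the sections supported on the quadrant $\R_{\ge0}^2$.

The preimage of this quadrant under $b$ is the union of the quadrant and the line $z_1=0$. By excision, the sections of $\cP$ supported there form the cone of a map $\cP_2\to\cP_\emptyset\oplus\cP_{12}$. The pushout $(b_*\cC)_\emptyset$ categorifies this cone.

Where the first coordinate of the target is nonzero, $b$ is an isomorphism. This explains why $\cC_1$ and $\cC_{12}$ are unchanged. Where the second coordinate is nonzero, $b$ is the inclusion of the torus. There the bottom row of Definition~\ref{def:b} extends a local system of categories with monodromy $T_2^{-1}T_1$ across a divisor. It is a form of Segal's realization of an autoequivalence as a spherical twist \cite{Seg}.

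\subsection{The Landau--Ginzburg model $z_1\cdots z_l$}
We now test the A-side formulas against a known calculation. Let $\underline k=(0\rightleftarrows\Perf k)$ be the constant schober on $\C$, and let $W_l=z_1\cdots z_l$. In $U_l=\Gm^{l-1}$, consider the pair of pants
\[\iota\colon H_l=\{\sigma_l=0\}\hookrightarrow U_l,\qquad\sigma_l=1-x_1-\dots-x_{l-1}.\]

\begin{prop}\label{prop:nadler}
The schober $W_{l,*}(\underline k^{\boxtimes l})$ is $\Perf H_l\rightleftarrows\Perf U_l$, with right adjoint $\iota^*$. The schober $W_{l,!}(\underline k^{\boxtimes l})$ is given by $\iota_*$ on the categories of complexes that are perfect over $k$.
\end{prop}
\begin{proof}
For $l=1$ we have $H_1=\emptyset$ and $U_1=\pt$, so the first claim holds. Suppose it holds for $l$, and write $\cC=(F\colon\Phi\rightleftarrows\Psi:G)$ for this schober, with twist $T$. By Corollary~\ref{cor:conv}, the schober for $l+1$ is $\cC\star\underline k$. Call its categories $\Phi'$ and $\Psi'$. Applying \eqref{eq:m} to $\Fun(\cC\boxtimes\underline k,\cD)$, where $x=0$ and $T_2=\id$, gives
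\[\Fun(\Phi',\cD)=\{y\colon\Psi\to\cD\mid yF=0\},\qquad\Fun(\Psi',\cD)=\{(y,\ \gamma\colon yT\xrightarrow{\sim}y)\}.\]
Precomposition with the right adjoint $G'\colon\Psi'\to\Phi'$ equips $y$ with the inverse of the canonical map $y\to yT$.

The left adjoint of $\iota^*$ is $F\simeq\iota_*[-1]$. Its image generates the perfect complexes supported on $H_l$, so $\Phi'=\Perf(U_l\setminus H_l)$. The counit $FG\to\id$ is obtained by tensoring with the dual of $\OO\to\OO_{H_l}$. Hence $T\simeq\id$, and the canonical map $\id\to T$ is multiplication by $\sigma_l$.

It follows that $\Psi'=\Perf(U_l\times\Gm)$, where the new coordinate $x_l$ acts as $\gamma^{-1}$. The functor $G'$ is restriction to the graph $x_l=\sigma_l$ over $U_l\setminus H_l$. This graph is $H_{l+1}$, which completes the induction.

The second claim follows from Definition~\ref{def:general} with $\cD=\Perf k$, since $\Fun(\underline k^{\boxtimes l},\Perf k)\simeq\underline k^{\boxtimes l}$.
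\end{proof}

Over a field, $W_{l,!}(\underline k^{\boxtimes l})$ is thus the pushforward of finite length complexes from the pair of pants to the torus. This is the description that Nadler \cite{Nad} obtained, using microlocal sheaves, for the branes of $(\C^l,W_l)$ and their restriction to a generic fiber. For $l\ge2$ its Hom complexes are finite-dimensional, while those of $\Perf U_l$ are not. So $W_{l,!}\not\simeq W_{l,*}$, and by Theorem~\ref{thm:main} the two B-side pullbacks differ as well.

\appendix
\section{SODs and $2$-functors}
\subsection{Chain presentations}
We record a description of $S_N(F)$ that is preserved by $2$-functors; compare \cite{CDW}. Let $\mathbb K$ be a $2$-category with stable Hom categories and exact composition, and let $F\colon\Phi\to\Psi$ be a $1$-morphism of $\mathbb K$.

\begin{defn}\label{def:chain}
A \emph{chain presentation} of $V\in\mathbb K$ over $F$ consists of $1$-morphisms $\rho_0\colon V\to\Phi$ and $\rho_1,\dots,\rho_N\colon V\to\Psi$, with left adjoints $\lambda_j$, and a diagram
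\[F\rho_0\to\rho_1\to\dots\to\rho_N,\]
whose terms we number $0,\dots,N$. We require the following.
\begin{enumerate}
\item[(a)] The units $\id\to\rho_j\lambda_j$ are invertible, and $\rho_{j'}\lambda_j=0$ for $j'<j$.
\item[(b)] For $j\le j'<N$, the arrow out of term $j'$ becomes invertible after composing with $\lambda_j$.
\item[(c)] The identity of $V$ lies in the thick subcategory of $\End(V)$ generated by the nonempty composites of the $\lambda_j\rho_j$.
\end{enumerate}
\end{defn}

Any $2$-functor that is exact on Hom categories preserves chain presentations.

\begin{lem}\label{lem:chain}
If $\mathbb K=\st$, a chain presentation induces an equivalence $\kappa\colon V\to S_N(F)$.
\end{lem}
\begin{proof}
The diagram defines $\kappa$, with $\rho'_j\kappa=\rho_j$, where the $\rho'_j$ are the evaluation functors on $S_N(F)$. The left adjoints of these are
\[\lambda'_0(\varphi)=(\varphi;\,F\varphi=\dots=F\varphi),\qquad\lambda'_j(\psi)=(0;\,0\to\dots\to0\to\psi=\dots=\psi),\]
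where $\psi$ first appears in term $j$. Their images generate $S_N(F)$. The units of $\lambda_j\dashv\rho_j$ give maps $\lambda'_j\to\kappa\lambda_j$, which are invertible by (a) and (b). So $\kappa$ induces equivalences
\[\Hom(\lambda_jx,v)\simeq\Hom(x,\rho_jv)\simeq\Hom(\kappa\lambda_jx,\kappa v).\]
By (c), the objects $\lambda_jx$ generate $V$. Hence $\kappa$ is fully faithful, and its image contains a set of generators.
\end{proof}

Suppose that $\mathbb K$ is $\Perft(\Theta^l)$, or is the $2$-category $\Perft(\Theta^l)^{\mathrm{op}}$ obtained by reversing its $1$-morphisms. The pairs $(\lambda_j,\rho_j)$ are then adjoint pairs of linear functors $L_j\dashv R_j$, with $L_j$ taking values in $V$. We have $L_j=\lambda_j$ in the first case and $L_j=\rho_j$ in the second.

\begin{lem}\label{lem:cons}
In this situation, if \textup{(a)} holds and the $R_j$ are jointly conservative, then \textup{(c)} holds.
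\end{lem}
\begin{proof}
Let $\pi_j=\cofib(L_jR_j\to\id)$. Then $R_j\pi_j=0$, and $\pi_j$ preserves $\ker R_{j'}$ whenever $R_{j'}L_j=0$. By (a), the composite of all the $\pi_j$, in increasing or decreasing order according to the case, takes values in every $\ker R_j$. So it is zero. Expanding the cofibers in this composite gives (c).
\end{proof}

\section{Convolution categories in arbitrary characteristic}\label{app:conv}
We use the following standard fact on the Noetherian derived stacks that occur in this paper.
\begin{itemize}
\item[$(\ddagger)$] If $N$ is coherent, then $\Hom(N,-)$ commutes with filtered colimits of objects that all lie in degrees $\ge-a$ for a fixed $a$.
\end{itemize}
It holds because $N$ receives maps from perfect complexes whose cones lie in arbitrarily negative degrees.

\subsection{Generators and localization}
\begin{lem}\label{lem:gen}
Let $e\colon Y=\Theta^r\to\Theta^l$ be monomial. Then $\Coh(Y_J\times_{\Theta^l}\Theta_S)$ is generated by twists of the sheaves $\OO_{Y_I}$, where $I\supset J$ and $e(Y_I)\subset\Theta_S$. The monoidal category $\cA_l$ is rigid.
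\end{lem}
\begin{proof}
The category is generated by its heart. The heart consists of the finitely generated graded modules over $k[s_1,\dots,s_r]$ that are killed by $s_j$ for $j\in J$ and by the monomials $e^*t_j$ for $j\in S$. Such a module has a finite filtration by twists of quotients by homogeneous primes. These quotients have the form $(k/\mathfrak p)\otimes\OO_{Y_I}$, with $I$ as in the statement and $\mathfrak p$ a prime of $k$. Since $k$ is regular, $k/\mathfrak p$ is perfect over $k$. This proves the first claim.

As a functor, $\OO_{Y_I}$ is pullback from $\Theta_S$ to $Y_I$ followed by pushforward to $Y_J$. Taking $e=\id$, we see that $\cA_l$ is generated by composites of twists and functors $i^*$ and $i_*$. All of these have both adjoints in $\cA_l$, since $i^!\simeq i^*\tw{-1}[-1]$. The objects with both duals form a thick subcategory, so $\cA_l$ is rigid.
\end{proof}

\begin{lem}\label{lem:loc}
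Let $U$ be a smooth $\Theta^l$-stack, and let $D\subset U$ be a divisor that is smooth over $k$. For any right module $\cC$, the category $\cC(U\setminus D)$ is the kernel of the functor $\cC(U)\to\cC(D)$ induced by pushforward.
\end{lem}
\begin{proof}
It suffices to show that $h(U\setminus D)$ is the cofiber of $h(D)\to h(U)$. Colimits of modules are computed on underlying categories. So fix $S$, let $Z=U\times_{\Theta^l}\Theta_S$, and let $Z^\circ$ be the complement of the preimage of $D$. Let $\mathcal K\subset\Coh Z$ be generated by the image of $h(D)_S$. We must show that $\Coh Z^\circ$ is the idempotent-completed Verdier quotient of $\Coh Z$ by $\mathcal K$.

For $M,N\in\Coh Z$, fact $(\ddagger)$ gives
\[\Hom(M|_{Z^\circ},N|_{Z^\circ})\simeq\colim_a\Hom(M,N(aD)).\]
The cones of the maps $N\to N(aD)$ lie in $\mathcal K$, and the colimit vanishes for $M\in\mathcal K$. So the colimit also computes Homs in the quotient, and the quotient embeds fully faithfully in $\Coh Z^\circ$. Finally, every coherent sheaf in the heart of $\Coh Z^\circ$ extends to $Z$.
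\end{proof}

\subsection{Tensor products}
Part (2) of Proposition~\ref{prop:compose} is in the spirit of the characteristic zero convolution theorem \cite[Proposition 3.30]{BZCHN}. We give a direct proof.

\begin{proof}[Proof of Proposition~\ref{prop:compose}]
(1) The image generates, by Lemma~\ref{lem:gen}. For full faithfulness we must show that
\[\Hom(N_1,N_1')\otimes_k\Hom(N_2,N_2')\to\Hom(N_1\boxtimes N_2,N_1'\boxtimes N_2')\]
is invertible for coherent kernels. This is clear if $N_1$ and $N_2$ are perfect. In general, approximate them by perfect complexes with cones in very negative degrees. All the Hom complexes are bounded below, and $k$ has finite global dimension. So the approximation changes both sides only in very positive degrees, and the claim follows one degree at a time.

(2) Write $Y=\Theta^r$ and $Y'=\Theta^d$. Consider a generator $\OO_{Y'_I}$ of $\cM_{ee'}$, with $ee'(Y'_I)\subset\Theta_S$. Let $J$ be the set of $j$ such that $e'^*s_j$ vanishes on $Y'_I$. Then $e'(Y'_I)\subset Y_J$. Also $e(Y_J)\subset\Theta_S$, since a monomial vanishing on $Y'_I$ has a factor vanishing there. So the pullback from $\Theta_S$ to $Y'_I$ factors through $Y_J$. Hence the generator and its twists are in the image.

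For full faithfulness, take $g,g'\in\cM_{e'}$ and $v,v'\in\cM_e$. The functor $\Ind\cA_r\to\Ind\cM_{e'}$, $a\mapsto ga$, preserves compact objects. By rigidity, its right adjoint $R$ is continuous and $\cA_r$-linear. Tensoring this adjunction with $\Ind\cM_e$ gives
\begin{equation}\label{eq:relhom}
\Hom(g\otimes v,g'\otimes v')\simeq\Hom_{\Ind\cM_e}(v,R(g')v').
\end{equation}

We now compute $R(g')$. Extend $g$ to a functor $\QC(X^r)\to\QC(X^d)$. Its right adjoint $g^R$ is continuous and $\QC(\Theta^r)$-linear, so $K=g^Rg'$ is a kernel in $\QC(X^r\times_{\Theta^r}X^r)$. The underlying sheaf of $K$ is $K(\OO)$. Its weight $w$ part is $\Hom(g(\OO\tw w),g'(\OO))$. Here $g(\OO\tw w)$ is a twist of the fixed perfect complex $g(\OO)$, so the amplitude is bounded independently of $w$. Thus $K$ is bounded, say in degrees $\ge-a_0$.

Write $K$ as a filtered colimit of perfect kernels and apply $\tau^{\ge-a_0}$. This presents $K$ as a filtered colimit of coherent kernels $K_\nu$ in degrees $\ge-a_0$. For $a\in\cA_r$, fact $(\ddagger)$ gives
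\[\Hom(ga,g')\simeq\Hom(a,K)\simeq\colim_\nu\Hom(a,K_\nu).\]
So $R(g')$ is the ind-object $(K_\nu)$.

The underlying sheaf of $K_\nu v'$ is $K_\nu(v'(\OO))$. The perfect complex $v'(\OO)$ is built in finitely many steps from twists of structure sheaves. So the $K_\nu v'$ are bounded below uniformly in $\nu$. Applying $(\ddagger)$ once more, the right side of \eqref{eq:relhom} is
\[\colim_\nu\Hom(v,K_\nu v')\simeq\Hom(v,g^Rg'v')\simeq\Hom(gv,g'v').\]
This composite and the map induced by composition of functors are both given by the counits $gK_\nu\to g'$, so they agree. The objects $g\otimes v$ generate the tensor product, which proves full faithfulness.
\end{proof}

\end{document}
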